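# Coset bounds of higher rank for algebraic geometric codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coset bound of Duursma and Park, and its extension by Duursma, Kirov and Park, count jumps along a chain of divisors. We replace the divisors by vector bundles of any rank and show that the resulting bound is strictly stronger. On every Suzuki curve it gives the exact minimum distance of a one-point code for which the two-point Duursma–Kirov bound falls short by at least $\sqrt{q/2}$. On another family of curves it gives the exact distance $g/4+1$, while every chain of divisors gives $O(\sqrt g)$. We also decode up to half the new bound, in polynomial time when the number of auxiliary points is fixed. This was open even for the Duursma–Kirov bound.

## 1. Introduction

Let $X$ be a smooth, projective, absolutely irreducible curve of genus $g$ over $\mathbb F=\mathbb F_q$, with canonical divisor $K$. Points are closed points. Let $\mathcal P=R_1+\dots+R_n$ be a sum of distinct rational points, and let $G$ be a divisor disjoint from $\mathcal P$. Put $C=G-K$. The code $C_\Omega(\mathcal P,G)=C_L(\mathcal P,G)^\perp$ has designed distance $\deg C$.

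The support $D$ of a nonzero codeword satisfies $D\sim C+E$ with $E\ge0$. Conversely, if $L(-C)=0$, every $0\le D\le\mathcal P$ of this form contains the support of a nonzero codeword [DP, §2].

For finite sets of points $S,S'$, let $\gamma(C;S,S')$ be the least degree of a class $D$ such that

- $D$ is effective and has no base point in $S$;
- $D-C$ is effective and has no base point in $S'$.

Lower bounds for $\gamma$ give lower bounds for minimum distances, coset distances and secret sharing thresholds [DP, §§3–4].

### 1.1 Previous results

Let $\Delta_P(C)$ be the set of divisors $A$ with $L(A)\ne L(A-P)$ and $L(A-C)=L(A-C-P)$. The main theorem of Duursma and Park [DP, Theorem 5.3] is the following.

> If $A_1,\dots,A_N\in\Delta_P(C)$, $A_{i+1}\ge A_i+P$, and $S$ contains $P$ and the support of $A_N-A_1$, then $\gamma(C;S,\{P\})\ge N$.

Duursma and Kirov [DK] strengthened this by letting $P$ vary in $S'$ along the sequence. Duursma, Kirov and Park [DKP] gave the general form of the resulting distance bound $d_{DK}$. They showed that it dominates the floor bounds, the mixed bounds, and the order bounds of Feng–Rao [FR], Beelen [B] and Duursma–Park. They also state that decoding up to half of $d_{DK}$ is an open problem.

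I know of no later general improvement of $d_{DK}$ and no solution of that problem. There are bounds based on other data, such as well-behaving pairs of basis vectors [GM] or projective configurations [Co]. They are not compared here.

### 1.2 New results

A *chain of rank $r$* is a sequence $\mathcal E_0\subset\mathcal E_1\subset\dots\subset\mathcal E_k$ of locally free sheaves of rank $r$ on $X$ such that each $\mathcal E_i/\mathcal E_{i-1}$ is supported at one point $P_i$. Put

$$a_i=h^0(\mathcal E_i)-h^0(\mathcal E_{i-1}),\qquad b_i=h^0(\mathcal E_i(-C))-h^0(\mathcal E_{i-1}(-C)).$$

With $x^+=\max(x,0)$, the *score* of the chain is

$$W(C)=\sum_{P_i\in S'}(a_i-b_i)^+-\sum_{P_i\notin S}(b_i-a_i)^+ .$$

**Theorem A.** *Every chain of rank $r$ satisfies $\gamma(C;S,S')\ge W(C)/r$.*

The Duursma–Park theorem is the case of the rank-one chain $A_1-P\le A_1\le A_2-P\le\cdots$. The main theorems of [DK] and [DKP] are also cases with $r=1$.

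Suppose that $S$ is disjoint from $\mathcal P$ and that $S'$ consists of rational points. A *certificate for $d$* consists of one chain for each effective divisor $\lambda$ supported on $S'$ with $\deg(C+\lambda)<d$, such that

$$W(C+\lambda)>(d-1)\cdot\text{rank}.$$

A certificate proves that the minimum distance is at least $d$. Indeed, given a support $D\sim C+E$, let $\lambda$ be the part of $E$ on $S'$. Then $\deg D\ge\gamma(C+\lambda;S,S')\ge\deg(C+\lambda)$, and Theorem A applies. The bound $d_{DK}$ is what rank-one certificates give.

The next two theorems show that higher rank gives more. The first concerns the curves used as the benchmark in [DP, DK, DKP].

**Theorem B.** *Let $X$ be the Suzuki curve over $\mathbb F_q$, where $q=2q_0^2\ge8$. Let $P$ be its point at infinity and $\mathcal P$ the sum of its other $q^2$ rational points. Put $m=q+2q_0+1$ and $c_0=(q_0-2)m+1$.*

1. *The code $C_\Omega(\mathcal P,(2g-2+c_0)P)$ has minimum distance exactly $(q_0-1)q$. This value has a certificate with $S=S'=\{P\}$ and ranks at most $6$.*
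2. *Let $Q$ be another rational point, and remove it from $\mathcal P$. With $S=S'=\{P,Q\}$, chains of divisors supported on $\{P,Q\}$ certify at most $(q_0-1)q-q_0$.*

For $q=32$ the code in part 1 has parameters $[1024,818,96]$. It and its first two one-point subcodes beat the exhaustive computation in [DK, Table 3]:

| Designed distance | 83 | 84 | 85 |
|---|---|---|---|
| Feng–Rao bound for the one-point code | 92 | 92 | 94 |
| Best $d_{DK}$ over all two-point codes [DK] | 93 | 94 | 94 |
| New bound for the one-point code (exact) | **96** | **96** | **96** |

Theorem B compares with two-point chains only. The next theorem compares with all rank-one chains.

**Theorem C.** *Let $g>0$ be divisible by $4$, and let $1\le c\le g/4+1$. In every sufficiently large characteristic there is a code on a curve of genus $g$, with designed distance $c$, such that:*

1. *its minimum distance is exactly $g/4+1$, and this value has a rank-two certificate with $S=S'=\{P\}$;*
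2. *every rank-one chain, for any $S,S'$ and over any finite extension of the ground field, has $W(C)\le c+2\sqrt g$. In particular $d_{DK}\le c+2\sqrt g$.*

The ratio of the new bound to $d_{DK}$ is therefore unbounded.

**Theorem D.** *Suppose that the code is nonzero and that $L(-C)=0$, which holds if $\deg C>0$. Suppose that $d\ge\deg C$ has a certificate with ranks at most $r$, in which $S'$ and the points of the chains avoid $\mathcal P$. Put $s=|S'|\ge1$ and $\delta=d-\deg C$. After preprocessing that depends only on the code and the certificate, any $t<d/2$ errors can be corrected in at most*

$$2\,(2\lceil\log_2q\rceil)^s\binom{s+\delta}{s}$$

*steps, each taking time polynomial in $n,g,r,s$ and $\log q$.*

For $r=1$ this solves the decoding problem of [DKP] in polynomial time for every fixed number of auxiliary points. In particular it covers the two-point bounds of [DK]. For growing $s$ the cost is exponential, but the certificate itself contains $\binom{s+\delta-1}{s}$ chains.

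**Sources of the ideas.** The proof of Theorem A adapts the monotonicity argument of [DK]. Using a vector bundle and dividing by its rank is the method of Landsberg and Ottaviani [LO] for secant varieties. Theorem C uses Lazarsfeld–Mukai bundles [L], whose restrictions to curves are known to have unusually many sections [V, FO]. Lemma 4 is the majority vote of [FR, D]; the new part of Theorem D is the procedure that combines votes about different points. Johnsen [J] uses rank-two bundles in a different way, attaching them to syndromes.

## 2. The bound and its matrix form

### Proof of Theorem A

For a divisor class $B$ put $j_i(B)=h^0(\mathcal E_i(-B))-h^0(\mathcal E_{i-1}(-B))$. Thus $a_i=j_i(0)$ and $b_i=j_i(C)$.

Let $T\ge0$ be a divisor avoiding $P_i$. Checking stalks gives
$$\mathcal E_i(-B-T)\cap\mathcal E_{i-1}(-B)=\mathcal E_{i-1}(-B-T).$$
So the quotient of section spaces measured by $j_i(B+T)$ injects into the one measured by $j_i(B)$. Hence

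$$j_i(B+T)\le j_i(B).\tag{1}$$

Take a class of degree $\gamma(C;S,S')$ as in the definition. Extend the ground field by a large degree that is prime to the degrees of all points involved. This changes none of the $a_i,b_i$. Over a large field, a vector space is not a union of $|S|+|S'|$ or fewer proper subspaces. So we can choose effective divisors $D\sim C+E$, with $D$ in the given class, $D$ avoiding $S$, and $E$ avoiding $S'$. Cancel the common part of $D$ and $E$. This can only lower $\deg D$.

Put $x_i=j_i(D)$. By (1), $x_i\le a_i$ if $D$ avoids $P_i$, and $x_i\le b_i$ if $E$ avoids $P_i$. At least one of the two divisors avoids $P_i$, so $x_i\le\max(a_i,b_i)$. Therefore:

- If $a_i\ge b_i$, then $a_i-x_i\ge0$. If also $P_i\in S'$, then $a_i-x_i\ge a_i-b_i$.
- If $a_i<b_i$, then $a_i-x_i\ge a_i-b_i$. If also $P_i\in S$, then $a_i-x_i\ge0$.

Write $\phi(\mathcal E)=h^0(\mathcal E)-h^0(\mathcal E(-D))$. The sheaf $\mathcal E/\mathcal E(-D)$ has dimension $r\deg D$ over the ground field, so $0\le\phi(\mathcal E)\le r\deg D$. Summing over $i$ gives

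$$W(C)\le\sum_i(a_i-x_i)=\phi(\mathcal E_k)-\phi(\mathcal E_0)\le r\deg D.\qquad\square$$

### Chains inside $S$

Say that a chain lies *inside $S$* if all $P_i\in S$. Its score then has no negative terms, and does not decrease when the chain is refined or prolonged inside $S$.

Suppose also that $S=S'\neq\emptyset$. Prolong the chain until $h^0$ vanishes for $\mathcal E_0$ and $\mathcal E_0(-C)$, and $h^1$ vanishes for $\mathcal E_k$ and $\mathcal E_k(-C)$. Riemann–Roch then gives $\sum(a_i-b_i)=r\deg C$. Replacing $(\mathcal E_\bullet,C)$ by $(\mathcal E_\bullet(-C),-C)$ interchanges $a_i$ and $b_i$. Hence

$$W_{\mathcal E_\bullet}(C)=r\deg C+\sum_i(b_i-a_i)^+=r\deg C+W_{\mathcal E_\bullet(-C)}(-C).\tag{2}$$

**Proposition 1.** *Let $S'\subseteq S$ consist of rational points, let $G\sim K+C$, and let $N\ge1$. The following are equivalent.*

(i) *Some chain inside $S$, of rank at most $r$, has $W(C)\ge N$.*

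(ii) *There is an $N\times N$ matrix $M$ of rank at most $r$ over $\mathbb F(X)$, with entries in $L(G+Z)$ for some $Z\ge0$ supported on $S$, such that*
$$M_{ij}\in L(G)\quad(i<j),\qquad M_{ii}\in L(G+T_i)\setminus L(G)\quad\text{for some }T_i\in S'.$$

*Proof.* Consider a step $\mathcal E'\subset\mathcal E$ whose quotient has length one at a rational point. By Serre duality, $H^1(\mathcal E(-C))^*=\operatorname{Hom}(\mathcal E,\mathcal O(G))$. So the step has $b=0$ exactly when some map $\mathcal E'\to\mathcal O(G)$ does not extend to $\mathcal E$.

Assume (i). Refine the steps at points of $S'$ to length one. Select, in order, $N$ steps $\mathcal F_i'\subset\mathcal F_i$ at points $T_i\in S'$ with $a=1$ and $b=0$. Choose $u_i\in H^0(\mathcal F_i)\setminus H^0(\mathcal F_i')$ and a map $v_i:\mathcal F_i'\to\mathcal O(G)$ that does not extend to $\mathcal F_i$. Put $M_{ij}=v_j(u_i)$, computed in the generic fibre.

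This matrix has rank at most $r$. All sheaves in the chain agree outside $S$, so a suitable $Z$ exists. For $i<j$ we have $\mathcal F_i\subseteq\mathcal F_j'$, so $M_{ij}\in L(G)$. Since $\mathcal F_i(-T_i)\subseteq\mathcal F_i'$, we have $M_{ii}\in L(G+T_i)$. Finally $\mathcal F_i=\mathcal F_i'+\mathcal Ou_i$, so $M_{ii}\in L(G)$ would make $v_i$ extend.

Assume (ii). Let $u_i$ be the rows of $M$, and let $v_j$ be the $j$-th coordinate function. The sheaf $\mathcal U=\sum\mathcal Ou_i$ is locally free of rank $\operatorname{rank}M$. Put

$$\mathcal F_i=\mathcal U(-Z)+\sum_{j\le i}\mathcal Ou_j,\qquad \mathcal F_i'=\mathcal F_i\cap v_i^{-1}(\mathcal O(G)).$$

Then $\mathcal F_{i-1}\subseteq\mathcal F_i'$, and $v_i$ identifies $\mathcal F_i/\mathcal F_i'$ with $\mathcal O(G+T_i)/\mathcal O(G)$. The step $\mathcal F_i'\subset\mathcal F_i$ has $a=1$ because of $u_i$, and $b=0$ because of $v_i$. Splitting the remaining inclusions into steps at single points of $Z$ gives (i). $\square$

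The earlier bounds thus use matrices of products $M_{ij}=f_ih_j$. Theorem A allows sums of $r$ products, in which leading terms can cancel.

## 3. Suzuki codes: proof of Theorem B

The Suzuki curve is $y^q+y=x^{q_0}(x^q+x)$, in characteristic $2$. We use the following facts from [HS] and [DP, §10]. The genus is $g=q_0(q-1)$. We have $K\sim(2g-2)P$ and $2g-2=(2q_0-2)m$. The functions

$$x,\qquad y,\qquad z=x^{2q_0+1}+y^{2q_0},\qquad w=xy^{2q_0}+z^{2q_0}$$

are regular outside $P$. Write $\rho$ for the pole order at $P$, and put $\zeta=q+2q_0$. Then

$$\rho(x)=\zeta-2q_0,\qquad\rho(y)=\zeta-q_0,\qquad\rho(z)=\zeta,\qquad\rho(w)=\zeta+1=m.$$

The curve equation gives $z^{q_0}=y+x^{q_0+1}$. Squaring and substituting in the definition of $w$ gives

$$w=xz+y^2.\tag{3}$$

Call a square matrix of functions regular outside $P$ a *$\mu$-matrix* if its diagonal entries have pole order $\mu$ and its entries above the diagonal have smaller pole order. Here $\rho(0)=-\infty$.

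Apply Proposition 1 to the class $-cP$ with $G=(2g-2-c)P$, and then use (2). This gives:

> $(*)$ Let $\mu=2g-1-c$. A $\mu$-matrix of size $N$ and rank at most $r$ yields a chain inside $\{P\}$ with $W(cP)/\text{rank}\ge c+N/r$.

Let $\nu(\mu)$ be the number of ordered ways to write $\mu$ as a sum of two elements of the Weierstrass semigroup at $P$. Products of functions with these pole orders form a $\mu$-matrix of rank one and size $\nu(\mu)$. This is the Feng–Rao count. Relation (3) gives more.

**Lemma 2.** *Let $a\ge0$, $0\le b\le q_0$ and $\mu=\rho(z^aw^b)$. There is a $\mu$-matrix of rank at most $6$ and size $N$, where*
$$N/6=(a+1)(b+1)+b+\tfrac13\min(a,b).$$

*Proof.* A *block of size $p$* is a pair $(U,V)$ of $p\times6$ and $6\times p$ matrices of functions regular outside $P$, such that $UV$ is lower triangular with all diagonal entries $z^aw^b$. Its *interval* is $[\mu-\rho(V),\rho(U)]$, where $\rho$ of a matrix is the largest pole order of an entry. This interval is nonempty.

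Suppose some blocks have pairwise disjoint intervals. Order them by their intervals. If $(U,V)$ precedes $(U',V')$, then $\rho(U)<\mu-\rho(V')$, so $\rho(UV')<\mu$. Stack the matrices $U$ vertically and the matrices $V$ horizontally. The product is a $\mu$-matrix of rank at most $6$. It remains to construct such blocks.

For $0\le i\le a$ and $0\le j\le b$, take the block $(z^iw^jI_6,\ z^{a-i}w^{b-j}I_6)$. Its interval is the single point $(i+j)\zeta+j$. These points are distinct. They avoid the pairwise disjoint open intervals

$$J_k=\bigl(k\zeta+\min(k,b),\ (k+1)\zeta+\max(0,k+1-a)\bigr),\qquad0\le k<a+b.$$

We put at most one further block in each $J_k$.

For $k<b$, let $\alpha=w^k$ and $\alpha'=z^aw^{b-1-k}$. Then
$$\mu-\rho(\alpha'z)=k\zeta+k+1,\qquad\rho(\alpha y)=(k+1)\zeta+k-q_0.\tag{4}$$

For $k\ge a$, let $\beta=z^aw^{k-a}$ and $\beta'=w^{a+b-1-k}$. Then
$$\mu-\rho(\beta'y)=k\zeta+k-a+1+q_0,\qquad\rho(\beta z)=(k+1)\zeta+k-a.\tag{5}$$

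Since $b\le q_0$, the numbers in (4) and (5) lie in $J_k$. Also $\alpha\alpha'$ and $\beta\beta'$ both equal $z^aw^{b-1}$. By (3), the matrices

$$\Phi=\begin{pmatrix}0&x&y\\x&y&0\end{pmatrix},\qquad\Psi=\begin{pmatrix}0&z\\z&y\\y&x\end{pmatrix}\qquad\text{satisfy}\qquad\Phi\Psi=\begin{pmatrix}w&0\\yz&w\end{pmatrix}.$$

Write $\oplus$ for the block diagonal sum.

- For $k<\min(a,b)$, take $U=\alpha(\Phi\oplus\Phi)$ and $V=\alpha'(\Psi\oplus\Psi)$. This block has size $4$.
- For $k\ge\max(a,b)$, take $U=\beta(\Psi^T\oplus\Psi^T)$ and $V=\beta'(\Phi^T\oplus\Phi^T)$. Reverse the order of the rows of $U$ and of the columns of $V$. This block has size $4$.
- For $a\le k<b$, let $U$ and $V$ be the sums of three copies of
$$\begin{pmatrix}\alpha x&\alpha y\\\beta y&\beta z\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\alpha'z&\beta'y\\\alpha'y&\beta'x\end{pmatrix},$$
respectively. By (3), $UV=z^aw^bI_6$. This block has size $6$.

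In each case the endpoints of the interval are among the numbers in (4) and (5), so the interval lies in $J_k$. The first two cases occur $\min(a,b)$ times each. The third occurs $b-\min(a,b)$ times. The total size is $6(a+1)(b+1)+6b+2\min(a,b)$. $\square$

### Proof of part 1

Put $d=(q_0-1)q$. Then $d=c_0+3q_0+1$. A certificate needs a chain for each $c=c_0+i$ with $0\le i\le3q_0$. For this $c$ we have $\mu=q_0m-i$. By $(*)$, it suffices to find a $\mu$-matrix with

$$N/r>3q_0-i.$$

**Case $i=0$.** Here $\mu=\rho(w^{q_0})=\rho(x^{q_0}y)$. Consider the factors $x^j$ and $x^jy$ for $0\le j\le q_0$, and $w^j$ for $0<j<q_0$. They have distinct pole orders. Hence $\nu(\mu)\ge3q_0+1$.

**Case $0<i<q_0$.** Here $\mu=\rho(z^aw^b)$ with $a=i\ge1$ and $b=q_0-i\ge1$. Since $ab\ge q_0-1$, Lemma 2 gives
$$N/6\ge ab+q_0+1+b+\tfrac13\ge3q_0-i+\tfrac13.$$

**Case $i=q_0$.** Here $\mu=\rho(z^{q_0})=\rho(x^{q_0+1})$. The factors $x^j$ for $0\le j\le q_0+1$, and $z^j$ for $0<j<q_0$, have distinct pole orders. Hence $\nu(\mu)\ge2q_0+1$.

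**Case $q_0<i\le3q_0$.** Here $\mu=\rho(fz^aw^b)$ with $a+b=q_0-1$, where $f=y$ if $i\le2q_0$ and $f=x$ otherwise. Build $z^aw^b$ from $1$ by multiplying by one letter at a time. The $q_0$ partial products and their multiples by $f$ have distinct pole orders, because $0<\rho(f)<\zeta$. Hence $\nu(\mu)\ge2q_0>3q_0-i$.

So the distance is at least $d$. Conversely, take $q_0-1$ distinct elements $\theta_j\in\mathbb F_q$. The zero divisor $D$ of $\prod_j(x-\theta_j)$ consists of $d$ distinct points of $\mathcal P$, and $D\sim dP\ge c_0P$. So $D$ supports a nonzero codeword. The same divisor works for the one-point subcodes with $c_0\le c\le d$. $\square$

### Proof of part 2

The automorphism group is 2-transitive on rational points, so we may take $Q$ to be the origin. There $x,y,z,w$ vanish to orders $1,\ q_0+1,\ 2q_0+1,\ m$.

By [DP, Theorems 8.6 and 10.2], every space $L(iP+jQ)$ is spanned by the monomials
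$$x^{e_1}y^{e_2}z^{e_3}w^{e_4},\qquad e_1,e_2,e_3\ge0,\quad e_4\in\mathbb Z,$$
that it contains. (The discrepancies $D_0,D_1,D_2$ of [DP] correspond to $x,y,z$, and $w$ has divisor $mQ-mP$.)

We bound the score for $\lambda=P$, that is, for $C'=(c_0+1)P$. Put $\mu=q_0m-1$ and take $K=(2g-2)P$. Refine the chain to unit steps and prolong it. By (2), its score is $c_0+1$ plus the number of steps with $a=0$ and $b=1$. By (1), no such step occurs at $Q$.

Let $A-P\le A$ be such a step. By Riemann–Roch there are monomials
$$f\in L(A-C')\setminus L(A-C'-P),\qquad h\in L(K+P-A)\setminus L(K-A).$$
Their product has pole order $\mu$ at $P$ and is regular at $Q$. Let $e_1,\dots,e_4$ be its exponents, and put $e=e_1+e_2+e_3$. Then
$$(q-1)e=\rho(fh)-v_Q(fh)\le\mu=(q_0+1)(q-1)+2q_0,$$
so $e\le q_0+1$.

Reducing $\rho(fh)=\mu$ modulo $m$ gives
$$\tau:=(2q_0+1)e_1+(q_0+1)e_2+e_3\equiv1\pmod m.$$
Also $\tau\le(2q_0+1)e\le m+q_0$, so $\tau$ is $1$ or $m+1$. If $\tau=m+1$, then $e=q_0+1$. But $\tau\equiv e\pmod{q_0}$, which would give $2\equiv1\pmod{q_0}$. Hence $\tau=1$.

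It follows that $fh=zw^{q_0-1}$ and that $f$ belongs to the sequence
$$\dots,\ w^j,\ zw^j,\ w^{j+1},\ zw^{j+1},\ \dots$$
Both $\rho$ and $v_Q$ increase strictly along this sequence. Later steps of the chain give later terms.

Suppose there are at least $2q_0+1$ such steps. Let $(A,f,h)$ belong to the first and $(A',f',h')$ to the last. Then $v_Q(f')-v_Q(f)\ge q_0m$. On the other hand, $fh'\in L(\mu P-(A'-A))$ is regular at $Q$. So
$$v_Q(f')-v_Q(f)\le v_Q(f'h')=(q_0-1)m+2q_0+1<q_0m,$$
a contradiction. The score is therefore at most $c_0+1+2q_0=d-q_0$. $\square$

## 4. Comparison with all rank-one chains: proof of Theorem C

Say that a curve has *property BN* if $h^0(A)h^1(A)\le g$ for every line bundle $A$ over the algebraic closure.

**Lemma 3.** *If $X$ has property BN and $c=\deg C\ge0$, then every rank-one chain has $W(C)\le c+2\sqrt g$.*

*Proof.* We have $W(C)\le\sum(a_i-b_i)^+$. Pass to the algebraic closure, refine to unit steps, and prolong the chain so that it contains a divisor $A$ of degree $g-1$. The sum does not decrease, and it now counts the steps with $a_i=1$ and $b_i=0$.

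Each such step raises $h^0(\mathcal E_i)$, so at most $h^0(A)$ of them precede $A$. Each such step lowers $h^1(\mathcal E_i(-C))$, so at most $h^1(A-C)$ of them follow $A$.

By Riemann–Roch, $h^1(A)=h^0(A)$ and $h^1(A-C)=h^0(A-C)+c$. Property BN therefore gives $h^0(A)\le\sqrt g$ and $h^0(A-C)\le\sqrt g$. $\square$

Put $d=g/4+1$. We construct the example over $\mathbb C$ and then reduce it to finite fields.

**A bundle on a surface.** Let $Y$ be a complex K3 surface with $\operatorname{Pic}Y=\mathbb ZH$, where $H$ is ample and $H^2=2g-2$. Then $H$ embeds $Y$ in $\mathbb P^g$ [SD]. Every smooth curve in $|H|$ has genus $g$ and canonical class given by $H$. By Lazarsfeld's theorem [L], every such curve has property BN.

On one such curve choose a line bundle $A$ of degree $g/2+1$ with $h^0(A)\ge2$. It exists by the Brill–Noether existence theorem. Property BN forces $h^0(A)=2$ and $h^1(A)=g/2$, and it excludes base points.

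Following [L], let $\mathcal F$ be the kernel of $H^0(A)\otimes\mathcal O_Y\to A$. It is locally free of rank two, with determinant $-H$. The cohomology sequence gives
$$h^0(\mathcal F)=h^1(\mathcal F)=0,\qquad h^2(\mathcal F)=2+g/2=2d.$$
So $\mathcal M=\mathcal F^*\cong\mathcal F(H)$ satisfies
$$h^0(\mathcal M)=2d,\qquad h^0(\mathcal M(-H))=h^1(\mathcal M(-H))=0.\tag{6}$$

Two linearly independent sections of $\mathcal M$ are independent at the generic point. Otherwise they would lie in a saturated rank-one subsheaf. This would be a line bundle $\mathcal O(jH)$ with $j\ge1$, contradicting (6).

A general point therefore imposes two conditions on any given space of sections of dimension at least two. By induction, no nonzero section of $\mathcal M$ vanishes at $d$ general points of $Y$.

**The curve.** Consider the $d$-tuples of points of $Y$ that are linearly independent in $\mathbb P^g$. Pairs consisting of such a tuple and a hyperplane through it form a projective bundle, hence an irreducible variety. It has two nonempty open subsets:

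- the pairs for which no nonzero section of $\mathcal M$ vanishes on the tuple;
- the pairs for which the hyperplane section is smooth. This set is nonempty because a smooth section spans its hyperplane and $d\le g$.

Choose a pair in both subsets. Let $X$ be its hyperplane section, and put $\mathcal E=\mathcal M|_X$. By (6), $H^0(\mathcal E)=H^0(\mathcal M)$. Also $\det\mathcal E=\mathcal O(K)$, so $\mathcal E^*(K)\cong\mathcal E$ and $\chi(\mathcal E)=0$.

The condition $H^0(\mathcal E(-D))=0$ holds for one effective divisor $D$ of degree $d$ on $X$, hence for a general one. Choose two disjoint reduced such divisors $D_0$ and $D_1$. Choose $0\le E_0\le D_1$ of degree $d-c$, and put $C=D_0-E_0$.

Evaluation of $H^0(\mathcal E)$ on $D_1$ is an isomorphism. Hence $h^0(\mathcal E(-E_0))=2d-2\deg E_0$. Riemann–Roch and Serre duality give
$$h^0(\mathcal E(E_0))=2\deg E_0+h^0(\mathcal E(-E_0))=2d.$$
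So $H^0(\mathcal E(E_0))=H^0(\mathcal E)$. Since $D_0$ and $E_0$ are disjoint, $H^0(\mathcal E(E_0-D_0))=H^0(\mathcal E(-D_0))=0$. Thus
$$h^0(\mathcal E)\ge2d,\qquad h^0(\mathcal E(-C))=0.\tag{7}$$

**Reduction to finite fields.** The curve, the bundle and the chosen points are defined over a finitely generated subring of $\mathbb C$. After inverting one element, every fibre is a smooth curve on which the points are distinct and (7) holds.

We may also assume that every fibre has property BN. It can fail only in degrees $0,\dots,2g-2$, so its failure locus is a finite union of images of closed subsets of relative Picard schemes. These schemes are proper, so the locus is closed, and it misses the generic point.

The closed points of the base have finite residue fields, and all but finitely many characteristics occur. Take such a fibre. After a finite extension, choose a rational point $P$ outside $D_0+E_0$. Choose any $\mathcal P\ge D_0$ avoiding $P$, and any $G\sim K+C$ disjoint from $\mathcal P$.

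For large $k$, consider the one-step chain $\mathcal E(-kP)\subset\mathcal E$. By (7), it has $W(C+jP)\ge2d$ for all $j\ge0$. This is a rank-two certificate for $d$. Since $D_0\sim C+E_0$, some nonzero codeword has weight at most $d$. This proves part 1 of Theorem C, and Lemma 3 proves part 2. $\square$

## 5. Decoding: proof of Theorem D

Write $S'=\{Q_1,\dots,Q_s\}$. Enlarge $S$ to contain $S'$ and all points of the chains. This does not lower any score. For each $\lambda=\sum\lambda_kQ_k\ge0$ of degree less than $\delta$, Proposition 1 gives a matrix $M_\lambda$ for $G+\lambda$. It has rank at most some $r_\lambda\le r$ and size $(d-1)r_\lambda+1$. Its entries are regular on $\mathcal P$.

Let $e$ be the error vector, of weight less than $d/2$. For $f$ regular on $\mathcal P$, put $\sigma(f)=\sum_ie_if(R_i)$. The received word determines $\sigma$ on $L(G)$.

Since $L(-C)=0$, the divisor $G$ is nonspecial. So for $j\ge1$ we can choose
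$$h_{k,j}\in L(G+jQ_k)\setminus L(G+(j-1)Q_k),$$
and the $h_{k,j}$ with $j\le\lambda_k$ form a basis of $L(G+\lambda)/L(G)$. Call $\sigma(h_{k,j})$ the *$j$-th digit at $Q_k$*. These digits are unknown to the decoder.

### 5.1 Votes

Let $\Sigma$ be an $N\times N$ matrix over $\mathbb F$. For each $i$, write the submatrix with rows $1,\dots,i$ and columns $i,\dots,N$ as
$$\begin{pmatrix}p&B\\\Sigma_{ii}&p'\end{pmatrix}.$$
If $p=B\xi$ and $p'=\eta B$ for some $\xi,\eta$, then $i$ *votes* for the value $\eta B\xi$. This value equals $\eta p=p'\xi$, so it does not depend on the choice of $\xi$ or $\eta$. It uses only entries above the diagonal. The vote is *correct* if it equals $\Sigma_{ii}$.

**Lemma 4.** *The correct votes outnumber the incorrect ones by at least $N-2\operatorname{rank}\Sigma$.*

*Proof.* Let $I$ index the rows that are combinations of earlier rows. Let $J$ index the columns that are combinations of later columns. Both sets have $N-\operatorname{rank}\Sigma$ elements.

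Every index in $I\cap J$ votes. A voting index in $I$ is correct: take $\eta$ from its row relation, so that $\Sigma_{ii}=\eta p$. The same holds for $J$. The difference in question is therefore at least
$$|I\cap J|-(N-|I\cup J|)=|I|+|J|-N.\qquad\square$$

Apply this to $\Sigma=\sigma(M_\lambda)=\sum_ie_iM_\lambda(R_i)$. Its rank is at most $r_\lambda(d-1)/2$, which is less than half its size. Its entries above the diagonal are determined by $\sigma|_{L(G)}$ and the first $\lambda_k$ digits at each $Q_k$. Given these, a vote for a diagonal entry amounts to a vote for the next digit at one of the points $Q_k$. We obtain:

> **(V)** If the first $\lambda_k$ digits at every $Q_k$ are supplied correctly, then a strict majority of the resulting votes for next digits is correct.

### 5.2 Finishing

Suppose $\deg\lambda\ge\delta$. A long chain of multiples of $Q_1$ has score at least $\deg(C+\lambda)\ge d$, by (2). It gives a rank-one matrix of size $d$, so (V) holds for it. All its votes concern the same digit at $Q_1$, which the majority therefore determines.

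Define a procedure **Finish**, whose input is a proposed list of digits with $\deg\lambda=\delta$. It repeats this vote until $\deg(G+\lambda)\ge n+2g-1$. Then $C_L(\mathcal P,G+\lambda)=\mathbb F^n$, and it solves a linear system for $e$. It accepts the result only if the weight is less than $d/2$ and the syndrome on $L(G)$ is the received one. In all other cases it fails.

Finish takes polynomial time. It succeeds when its input is correct. Any accepted vector is the true error, because the minimum distance is at least $d$.

### 5.3 Combining votes about different points

When $\deg\lambda<\delta$, the votes may concern several points. Statement (V) does not say at which point the local majority is correct. We therefore use votes only to eliminate one of two competing guesses.

Encode field elements injectively as strings of $\ell=\lceil\log_2q\rceil$ bits. The digits at $Q_k$ then form an infinite bit string. A *guess* is a tuple $u=(u_1,\dots,u_s)$ of finite bit strings. It is *true* if each $u_k$ is a prefix of the string at $Q_k$, and *false* otherwise.

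Two guesses $u,v$ form a *$j$-pair* if

- for $k\le j$, the strings $u_k$ and $v_k$ have the same positive length and differ exactly in their last bit;
- for $k>j$, we have $u_k=v_k$.

The common prefixes of a pair specify some number $\lambda_k$ of complete digits at each $Q_k$. This defines the divisor $\lambda$ of the pair.

The procedure **Duel**$(j,u,v)$ takes a $j$-pair. It either stops the whole algorithm with the error vector, or names one of $u,v$ that is false. If a complete common digit is not a valid encoding, it names $u$. Otherwise it follows the first applicable rule.

1. **If $\deg\lambda=\delta$,** run Finish on the common digits. If it succeeds, stop. Otherwise name $u$.

2. **If $j=s$,** compute the votes of $M_\lambda$ from the common digits. A vote about $Q_k$ *supports* $u$ if its encoding begins with the bits of $u_k$ that follow the first $\lambda_k$ digits. Define support for $v$ in the same way. Name the guess with fewer supporters, breaking ties arbitrarily.

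3. **Otherwise,** write $u\epsilon$ for $u$ with the bit $\epsilon$ appended to coordinate $j+1$. Call Duel$(j+1,u0,v1)$ and Duel$(j+1,u1,v0)$.
   - If they name $u0$ and $u1$, name $u$.
   - If they name $v0$ and $v1$, name $v$.
   - In the remaining cases they name $u\epsilon$ and $v\epsilon$ for one bit $\epsilon$. Put $\bar\epsilon=1-\epsilon$ and call Duel$(j,u\bar\epsilon,v\bar\epsilon)$. Name the guess whose extension it names.

**Termination and cost.** Each recursive call either increases $j$ or lengthens one common prefix by one bit. The recursion stops when $j=s$ or $\deg\lambda=\delta$.

Start from the pair of empty guesses. A call with parameter $j$ is then determined by the $j$ binary choices that increased $j$, together with the lengths of the $s$ common prefixes. There are at most $\ell^s\binom{s+\delta}{s}$ possible tuples of lengths. The total number of calls is therefore less than $2^{s+1}\ell^s\binom{s+\delta}{s}$.

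Apart from recursion, each call performs polynomially many operations of linear algebra. The preprocessing stores the values of the basis functions on $\mathcal P$, and the coordinates of the matrix entries on and above the diagonal.

**Correctness.** We show by induction on the recursion that a named guess is always false.

In rule 1, failure of Finish shows that some common digit is wrong. Both guesses are then false.

In rule 2, the guesses differ at every $Q_k$, so no vote supports both. Suppose one of them is true. Then the common digits are correct, and every correct vote supports that guess. By (V) it has more supporters, so it is not named.

In rule 3, a true guess has a true one-bit extension. This justifies the first two outcomes. In the third, $u\epsilon$ and $v\epsilon$ are false. So $u$ is true exactly when $u\bar\epsilon$ is true, and likewise for $v$.

Finally, call Duel with $j=0$ and both guesses empty. Both guesses are true, so neither can be named. The procedure terminates, so it must stop with the error vector. $\square$

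**Remark.** Suppose a certificate uses $\kappa$ points of $\mathcal P$, in its chains or in $S'$. Try all error values at those positions, remove the positions from $\mathcal P$, and add them to $S$. Apply Theorem D with its time bound to each adjusted syndrome, and check each result against the received word. This multiplies the cost by $q^\kappa$.

For example, Theorem D corrects $47$ errors in the $[1024,818,96]$ Suzuki code, where the Feng–Rao bound guarantees $45$.

## References

[B] P. Beelen, The order bound for general algebraic geometric codes, *Finite Fields Appl.* 13 (2007), 665–680.

[Co] A. Couvreur, The dual minimum distance of arbitrary-dimensional algebraic-geometric codes, arXiv:0905.2345.

[D] I. Duursma, Majority coset decoding, *IEEE Trans. Inform. Theory* 39 (1993), 1067–1070.

[DK] I. Duursma and R. Kirov, An extension of the order bound for AG codes, arXiv:0901.2864.

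[DKP] I. Duursma, R. Kirov and S. Park, Distance bounds for algebraic geometric codes, *J. Pure Appl. Algebra* 215 (2011), 1863–1878; arXiv:1001.1374.

[DP] I. Duursma and S. Park, Coset bounds for algebraic geometric codes, *Finite Fields Appl.* 16 (2010), 36–55. Numbering follows arXiv:0810.2789.

[FO] G. Farkas and A. Ortega, Higher rank Brill–Noether theory on sections of K3 surfaces, *Internat. J. Math.* 23 (2012).

[FR] G.-L. Feng and T. R. N. Rao, Decoding algebraic-geometric codes up to the designed minimum distance, *IEEE Trans. Inform. Theory* 39 (1993), 37–45.

[GM] O. Geil and S. Martin, Further improvements on the Feng–Rao bound for dual codes, arXiv:1305.1091.

[HS] J. P. Hansen and H. Stichtenoth, Group codes on certain algebraic curves with many rational points, *Appl. Algebra Engrg. Comm. Comput.* 1 (1990), 67–77.

[J] T. Johnsen, Rank two bundles on algebraic curves and decoding of Goppa codes, arXiv:alg-geom/9608018.

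[L] R. Lazarsfeld, Brill–Noether–Petri without degenerations, *J. Differential Geom.* 23 (1986), 299–307.

[LO] J. M. Landsberg and G. Ottaviani, Equations for secant varieties of Veronese and other varieties, arXiv:1111.4567.

[SD] B. Saint-Donat, Projective models of K-3 surfaces, *Amer. J. Math.* 96 (1974), 602–639.

[V] C. Voisin, Sur l'application de Wahl des courbes satisfaisant la condition de Brill–Noether–Petri, *Acta Math.* 168 (1992), 249–272.
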